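# Flats in the Hilbert function of a complete intersection curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elias, Rossi and Valla proved that if the Hilbert function of a space curve singularity cut out by two equations of order two has a flat at $n$, then its multiplicity $e$ is at most $2n$. For equations of orders $(2,b)$, with $p$ flats of which the first is at $n$, they asked whether $e\le (p+1)n$. We prove the sharp bound $e\le (p+1)n-(p-1)b$ and determine all Hilbert functions of type $(2,3)$. For equations of arbitrary orders we prove $e\le (n+2)^3/27+n$, and we show that the constant $1/27$ is optimal.

## 1. Introduction

Let $K$ be an algebraically closed field of any characteristic, and let $R=K[[x,y,z]]$. Write $f^*$ for the initial form of $f$. A ring $A=R/(f,g)$ has *type* $(a,b)$, where $2\le a\le b$, if $f,g$ is a regular sequence of orders $a,b$ and $g^*\notin(f^*)$.

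Let $H(j)=H_A(j)=\dim_K\mathfrak m_A^j/\mathfrak m_A^{j+1}$, and let $e$ be the multiplicity of $A$. We say that $H$ has a *flat at $n$* if $H(n)=H(n+1)<e$.

### Previous results

The function $H$ is nondecreasing, by a theorem of Elias [E]; see [P] for generalizations. Elias, Rossi and Valla [ERV] proved the following in characteristic zero.

* In type $(2,b)$, one has $H(j)=2j+1$ for $j<b$ and $H(b)=2b$. After that $H$ grows by steps of $0$ or $1$, with at most $b-1$ flats. Every $e\ge 2b$ occurs without flats (Proposition 2.2 and Example 2.3).
* **Main theorem of [ERV].** In type $(2,2)$, a flat at $n$ forces $e\le 2n$. All pairs with $n+3\le e\le 2n$ occur (Theorem 3.6 and Example 3.7).

Their Question 2.6 asks whether $e\le(p+1)n$ in type $(2,b)$, where $p$ is the number of flats and $n$ is the position of the first. To my knowledge, this has remained open for $b\ge3$, and no corresponding bound has been published for $a\ge3$. The later classification in [JMR] concerns Artinian quadratic complete intersections.

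### New results

Suppose $A$ has type $(2,b)$ and its flats are at $n_1<\dots<n_p$, with $p\ge1$. Define its *profile* $(\mu_1,\dots,\mu_{p+1})$ by
$$\mu_i=H(n_i)-2b=n_i-b-i+1\quad(i\le p),\qquad \mu_{p+1}=e-2b.$$
The profile and $b$ determine $H$. As we recover in Section 4,
$$p<b,\qquad 1\le\mu_1\le\dots\le\mu_p<\mu_{p+1}.\tag{1}$$

**Theorem 1.**

**(i)** Every profile is subadditive:
$$\mu_{i+j}\le\mu_i+\mu_j\qquad(i,j\ge 1,\ i+j\le p+1).\tag{2}$$
In particular, with $n=n_1$,
$$e\le (p+1)n-(p-1)b.$$
Equality is attained for every triple with $1\le p<b<n$.

**(ii)** For $p\le2$ and any $b$, conditions (1) and (2) characterize the profiles of rings of type $(2,b)$.

**(iii)** For any $1\le p<b$, the profiles that occur with $f^*$ not a square are exactly the sequences $(k,2k,\dots,pk,\epsilon)$ with $k\ge1$ and $pk<\epsilon\le(p+1)k$.

**(iv)** For $p=3$, conditions (1) and (2) are not sufficient: $(1,2,2,3)$ is not a profile for any $b$.

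Part (i) answers the question of [ERV] with a stronger bound. The case $b=2$ of (ii) is their main theorem. The case $b=3$ gives all Hilbert functions of type $(2,3)$:

| Flats | Necessary and sufficient conditions |
|---|---|
| none | $e\ge6$ |
| one, at $n$ | $n+4\le e\le 2n$ |
| two, at $n_1<n_2$ | $n_2\le 2n_1-2$ and $n_2+3\le e\le n_1+n_2-1$ |

The next theorem removes all restrictions on the type.

**Theorem 2.**

**(i)** If $A$ has type $(a,b)$ and $H$ has a flat at $n$, then
$$e\le\frac{a-1}{4}(n-a+3)^2+n-a+2\le\frac{(n+2)^3}{27}+n.$$

**(ii)** For all $2\le a\le b$ and $k\ge\max(1,a-4)$, there is a ring of type $(a,b)$ with first flat at $n=a+b+k-2$ and
$$e=(a-1)(b-1)(k+1)+n+1.$$

In (ii), the three factors sum to $n+1$. Taking them nearly equal shows that the largest multiplicity compatible with a flat at $n$ is $n^3/27+O(n^2)$. For fixed $a$, taking the last two nearly equal shows that it is $\frac{a-1}{4}n^2+O_a(n)$.

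The complete intersection hypothesis is needed. For every $e\ge4$, the ring $K[[t^e,t^{e+1},t^{e^2-e-1}]]$ has $H(1)=H(2)=3$.

Theorem 2(i) follows from a result in arbitrary embedding dimension.

**Theorem 3.** Let $(B,\mathfrak m)$ be a two-dimensional complete Noetherian local $K$-algebra with residue field $K$. Suppose $\operatorname{gr}_{\mathfrak m}B$ is Gorenstein, with Hilbert series $h(T)/(1-T)^2$. Put $a=h(1)$ and $r=\deg h$. Let $g\in\mathfrak m$ be a nonzerodivisor and let $A=B/(g)$. If $H_A(n)=H_A(n+1)$ for some $n\ge r$, then
$$e(A)\le\frac{a-1}{4}W^2+W-1,\qquad\text{where } W=n-r+2.$$

Two problems are left open: the full list of profiles when $p\ge3$ and $f^*$ is a square, and the exact maximum in Theorem 2 when $a\ge3$.

We prove the theorems in reverse order. Length is denoted by $\operatorname{len}$.

## 2. Proof of Theorem 3

Choose $y,z\in\mathfrak m$ whose initial forms are a regular sequence of linear forms in $\operatorname{gr}B$. Put $S=K[[y,z]]$ and $\mathfrak n=(y,z)S$. Let $v$ be the $\mathfrak n$-adic order valuation of $L=\operatorname{Frac}S$. Then $B$ is a free $S$-module of rank $a$, and $\mathfrak m$ is integral over $\mathfrak nB$. Put $w=n+2$, so that $W=w-r$.

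We will use the following consequence of the associativity formula. If $\varphi$ is a square matrix over $S$ with nonzero determinant, then $\operatorname{coker}\varphi$ has multiplicity $v(\det\varphi)$.

### 2.1. The hypothesis gives an identity in $B$

**Lemma 4.** There are $\alpha,\beta\in B$ and $\theta\in\mathfrak m^{2w-1-W}$ such that
$$(yz)^{w-1}=\alpha y^w+\beta z^w+g\theta.\tag{3}$$

*Proof.* Put $F_j=\mathfrak m^j:g$, so that
$$\operatorname{len}(A/\mathfrak m^jA)=\operatorname{len}(B/\mathfrak m^j)-\operatorname{len}(B/F_j).$$
Let bars denote images in $\bar B=B/zB$. Since $\mathfrak m^{j+1}:z=\mathfrak m^j$, we have $F_{j+1}:z=F_j$. Thus there is an exact sequence
$$0\to B/F_j\xrightarrow{\ z\ }B/F_{j+1}\to\bar B/\bar F_{j+1}\to0,$$
and a similar one for the powers of $\mathfrak m$. Hence
$$H_A(j)=\operatorname{len}(\bar B/\bar{\mathfrak m}^{j+1})-\operatorname{len}(\bar B/\bar F_{j+1}).$$

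For $j\ge r$ we have $H_{\bar B}(j+1)=a$. Also, $\bar F_{j+1}$ is free of rank $a$ over $K[[y]]$, and $y\bar F_{j+1}\subseteq\bar F_{j+2}\subseteq \bar F_{j+1}$. Therefore
$$H_A(j+1)-H_A(j)=a-\operatorname{len}(\bar F_{j+1}/\bar F_{j+2})=\operatorname{len}(\bar F_{j+2}/y\bar F_{j+1})\qquad(j\ge r).\tag{4}$$
At $j=n$ the left side vanishes, so $F_w\subseteq\mathfrak nB$.

Now let $\Lambda=B/(y^w,z^w)$, an Artinian Gorenstein ring. Its associated graded ring is $\operatorname{gr}B/(y^w,z^w)$, which has a symmetric Hilbert function and top degree $r+2w-2$. It follows that
$$0:_\Lambda\mathfrak m^{w+r-1}=\mathfrak m^w\Lambda,$$
since the right side is contained in the left and both have length $\operatorname{len}(\Lambda/\mathfrak m^{w+r-1}\Lambda)$.

The annihilator of $g\mathfrak m^{w+r-1}\Lambda$ is therefore $F_w\Lambda$. This lies in $\mathfrak n\Lambda$, so it is killed by $(yz)^{w-1}$. Every ideal of $\Lambda$ equals its double annihilator, and hence $(yz)^{w-1}\in g\mathfrak m^{w+r-1}\Lambda$. Finally, $w+r-1=2w-1-W$. ∎

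### 2.2. Elements of small order

Let $S^+$ be the integral closure of $S$ in an algebraic closure of $L$. For $c\in S^+$, let $\bar v(c)$ be the minimum of $\nu(c)$ over all extensions $\nu$ of $v$.

If $T^d+s_1T^{d-1}+\dots+s_d$ is the minimal polynomial of $c$, then $s_i\in S$ and $\bar v(c)=\min_i v(s_i)/i$. In particular, let $c$ lie in a finite $S$-subalgebra $D\subseteq S^+$, and let $j\ge 0$ be an integer. Then $\bar v(c)\ge j$ if and only if $c$ is integral over $\mathfrak n^jD$.

The next lemma is in the spirit of the work of Hochster and Huneke on elements of small order [HH].

**Lemma 5.** Suppose $c,\alpha,\beta,\eta\in S^+$ satisfy
$$c(yz)^{w-1}=\alpha y^w+\beta z^w+\eta,\qquad \bar v(\eta)\ge2w-1.$$
Then $\bar v(c)\ge1$.

*Proof.* Suppose $\bar v(c)<1$. Then
$$\tau:=\min\{\bar v(c)+w-2,\ \bar v(\alpha),\ \bar v(\beta)\}<w-1.$$
Choose an extension $\nu$ at which this minimum is attained. In the graded domain $\operatorname{gr}_\nu S^+\supseteq K[y,z]$, let $c_0,\alpha_0,\beta_0$ be the classes of $c,\alpha,\beta$ in degrees $\tau-w+2,\ \tau,\ \tau$. They are not all zero. Since $\nu(\eta)>\tau+w$,
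$$c_0(yz)^{w-1}=\alpha_0y^w+\beta_0z^w.$$

Each of these classes is integral over $K[y,z]$. For example, the coefficients of the minimal polynomial of $\alpha$ satisfy $v(s_i)\ge i\tau$. The part of degree $d\tau$ of that equation is then an integral equation for $\alpha_0$.

Let $T$ be the normalization of $K[y,z,c_0,\alpha_0,\beta_0]$. It is finite over $K[y,z]$ and graded in nonnegative rational degrees with bounded denominators. It is normal of dimension two, hence Cohen–Macaulay, so $y,z$ is a regular sequence on $T$.

The displayed equation now shows that $z^{w-1}$ divides $\alpha_0$ and $y^{w-1}$ divides $\beta_0$ in $T$. Since $\tau<w-1$, we get $\alpha_0=\beta_0=0$. Then $c_0=0$ as well, a contradiction. ∎

Fix a minimal prime $\mathfrak p$ of $B$, and embed the normalization $D$ of $B/\mathfrak p$ in $S^+$. The element $\theta$ in (3) has $\bar v(\theta)\ge2w-1-W$. Multiplying (3) by $c$ and applying Lemma 5 gives
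$$\bar v(cg)\ge W\ \Longrightarrow\ \bar v(c)\ge1\qquad\text{for all }c\in S^+.\tag{5}$$

### 2.3. A minimization problem on a resolution

The ring $D$ is a complete normal local domain with residue field $K$. It is free over $S$, of rank $a_{\mathfrak p}$ say. Let $e_{\mathfrak p}$ be the multiplicity of the $S$-module $D/gD$.

**Lemma 6.** We have $e_{\mathfrak p}\le(a_{\mathfrak p}-1)W^2/4+W-1$.

*Proof.* We compare valuations through the intersection form, as in the usual proofs of Izumi's theorem (see [Re]). By [L2] there is a resolution $X\to\operatorname{Spec}D$ on which $\mathfrak n\mathcal O_X=\mathcal O_X(-M)$ is invertible. Write $M=\sum_{i=1}^s m_iE_i$, where the $E_i$ are the exceptional curves and $m_i\ge1$. We use these standard facts (see [L1]).

* The exceptional fibre is connected, and its intersection matrix is negative definite.
* A divisor with positive degree on every $E_i$ is ample.
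* The integral closure of $\mathfrak n^jD$ is $H^0(X,\mathcal O_X(-jM))$.
* If $Z_h$ is the exceptional part of the divisor of a nonzero $h\in D$, then $Z_h\cdot E_i\le0$ for all $i$. By the projection formula, the $S$-module $D/hD$ has multiplicity $-M\cdot Z_h$.

For a general linear form $h$ in $y,z$ we have $Z_h=M$. Thus $M\cdot E_i\le0$ and $-M^2=a_{\mathfrak p}$.

Put
$$Y_i=m_iE_i,\qquad \nu_i=\operatorname{ord}_{E_i}/m_i,\qquad d_i=-M\cdot Y_i,\qquad \sigma_{ij}=Y_i\cdot Y_j\ \ (i\ne j).$$
The $d_i$ and $\sigma_{ij}$ are nonnegative integers, and $\sum d_i=a_{\mathfrak p}$. For $u,u'\in\mathbb R^s$ define
$$(\mathcal Lu)_i=-Y_i\cdot\sum_ju_jY_j=d_iu_i+\sum_{j\ne i}\sigma_{ij}(u_i-u_j),$$
$$\langle u,u'\rangle=\sum_i(\mathcal Lu)_iu_i'=\sum_i d_iu_iu_i'+\sum_{i<j}\sigma_{ij}(u_i-u_j)(u_i'-u_j').$$
This form is symmetric and positive definite. Inequalities between vectors are meant componentwise, and $\mathbf 1=(1,\dots,1)$. The vector $\gamma=(\nu_i(g))_i$ satisfies
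$$\mathcal L\gamma\ge0,\qquad e_{\mathfrak p}=\langle\gamma,\mathbf 1\rangle.$$

*Claim.* If $\mathcal Lu\ge0$ and $u+\gamma\ge W\mathbf 1$, then $u\ge\mathbf 1$.

For small $\delta>0$, the vector $u+\delta\mathbf 1+\delta^2\mathcal L^{-1}\mathbf 1$ satisfies both hypotheses strictly in every component. By continuity, it is enough to prove the claim for rational $u$ with $\mathcal Lu>0$.

For such $u$ and a sufficiently large and divisible integer $q$, the sheaf $\mathcal O_X(-q\sum u_iY_i)$ is generated by global sections. A general section $c$ has $\nu_i(c)=qu_i$ for all $i$. It is regular on the punctured spectrum, so $c\in D$ by normality.

Now $\nu_i(cg^q)\ge qW$ for all $i$, so $cg^q$ is integral over $\mathfrak n^{qW}D$. Hence $\bar v(c^{1/q}g)\ge W$. By (5), $\bar v(c)\ge q$. Thus $\nu_i(c)\ge q$ for all $i$, which proves the claim.

Now let $u$ minimize $\langle u,u\rangle$ on the closed convex set $\{u:u+\gamma\ge W\mathbf 1\}$. Varying one coordinate at a time shows that
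$$(\mathcal Lu)_i\ge0,\quad\text{with equality whenever }u_i+\gamma_i>W.\tag{6}$$
By the claim, $\lambda:=\min_i u_i\ge1$.

This minimum is attained at some index with $d_i\ge1$. Indeed, if $u_i=\lambda$ and $d_i=0$, then $(\mathcal Lu)_i\ge0$ forces $u_j=\lambda$ for every $E_j$ meeting $E_i$. The assertion follows because the fibre is connected and $\sum d_i>0$.

Using $\mathcal L\gamma\ge0$ and then (6), we obtain
$$\begin{aligned}
\lambda e_{\mathfrak p}\le\langle\gamma,u\rangle
&=\langle W\mathbf 1-u,u\rangle\\
&=\sum_i d_iu_i(W-u_i)-\sum_{i<j}\sigma_{ij}(u_i-u_j)^2\\
&\le\lambda(W-\lambda)+(a_{\mathfrak p}-1)W^2/4.
\end{aligned}$$
Dividing by $\lambda\ge1$ proves the lemma. ∎

To finish, write $B\otimes_SL=\prod_{\mathfrak p}B_{\mathfrak p}$, the product being over the minimal primes, and put $l_{\mathfrak p}=\operatorname{len}B_{\mathfrak p}$. Comparing dimensions over $L$ gives $a=\sum l_{\mathfrak p}a_{\mathfrak p}$. Comparing determinants of multiplication by $g$ gives $e(A)=\sum l_{\mathfrak p}e_{\mathfrak p}$.

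Lemma 6 says that $e_{\mathfrak p}\le a_{\mathfrak p}W^2/4-(W/2-1)^2$. Summing, we get
$$e(A)\le aW^2/4-(W/2-1)^2=(a-1)W^2/4+W-1.$$
This proves Theorem 3. ∎

## 3. Proof of Theorem 2

**(i)** We have $H(j)=\binom{j+2}{2}$ for $j<a$, so $n\ge a-1$. Theorem 3, applied to $B=R/(f)$ with $r=a-1$, gives the first inequality. The second follows from the arithmetic–geometric mean inequality for $a-1,\ W/2,\ W/2$, whose sum is $n+2$.

**(ii)** Put
$$F=yz^{a-2}-x^{a-1},\qquad f=xF-z^{a+k},\qquad \rho=x^{a-2}z^{k+4-a}.$$
Define
$$g_0=x,\qquad g_1=xy-z^{k+2},\qquad g_{j+1}=yg_j-\rho g_{j-1},$$
and let $g=g_{b-1}$. By induction, there is a form $\phi$ of degree $b+k-1$, possibly zero, such that
$$g=xy^{b-1}-(y^{b-2}z^{k+2}+x\phi)+(\text{terms of degree}>b+k).\tag{7}$$

*The multiplicity.* The elements $x,z$ are nonzerodivisors of $B=R/(f)$. In its total ring of fractions, put $\eta=x^{a-1}/z^{a-2}$ and $\zeta=z^{k+2}/x$. Then $\eta+\zeta=y$ and $\eta\zeta=\rho$, so $g_j=x\eta^j$. Hence
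$$z^{(a-2)(b-1)}g=x^{(a-1)(b-1)+1}\quad\text{in }B.$$
Thus $g$ is a nonzerodivisor, and by (7) the ring $A=B/(g)$ has type $(a,b)$.

The function $h\mapsto e(B/hB)$ is additive on products of nonzerodivisors. Since $e(B/xB)=a+k$ and $e(B/zB)=a$,
$$e=\big((a-1)(b-1)+1\big)(a+k)-a(a-2)(b-1)=(a-1)(b-1)(k+1)+n+1.$$

*The first flat.* Let $J=(f^*,g^*)=x(F,y^{b-1})$. The ring $G=K[x,y,z]/(F,y^{b-1})$ is free over $K[z]$, with basis $x^iy^j$ for $0\le i\le a-2$ and $0\le j\le b-2$. So the Hilbert function of $K[x,y,z]/J$ is
$$H_0(j)=j+1+\dim G_{j-1}.$$
It is strictly increasing, and it equals $j+1+(a-1)(b-1)$ for $j\ge a+b-3$.

By (7), the element $s=Fg-y^{b-1}f$ has order $n+1$, with initial form
$$s^*=x^{a-1}y^{b-2}z^{k+2}-xF\phi.$$
The basis of $G$ shows that $s^*\notin J$. Hence $H(n+1)\le H_0(n+1)-1=H_0(n)$.

Next let $h=uf+u'g$ have order $j\le n$, and put $m=\min(\operatorname{ord}u+a,\ \operatorname{ord}u'+b)$. If $m<j$, the terms of degree $m$ give a syzygy of $f^*,g^*$. It has the form $q\cdot(-y^{b-1},F)$ for a form $q$. Replacing $h$ by $h-qs$ increases $m$ and preserves $h^*$. After finitely many steps $m=j$, so $h^*\in J$.

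Thus $H(j)=H_0(j)$ for $j\le n$. Since $H(n+1)\ge H(n)$ by (4), we conclude that
$$H(n)=H(n+1)=n+1+(a-1)(b-1)<e,$$
and that there is no earlier flat. ∎

## 4. A formula for the Hilbert function in type $(2,b)$

We regard $g$ as giving a rational approximation to a root of $f$. Approximation of this kind in $K((y,z))$ was used by Rond [Ro] to study Artin functions. We keep the notation $S=K[[y,z]]$, $\mathfrak n$, $L$, $v$, and we set $\mathfrak n^j=S$ for $j\le0$.

### 4.1. Normal form

Let $A$ have type $(2,b)$ and at least one flat. If $f^*,g^*$ were coprime, the tangent cone would be a complete intersection and there would be no flat. So they have a common factor, which is linear because $g^*\notin(f^*)$.

Choose linear coordinates in which this factor is $x$ and $x^2$ occurs in $f^*$. By Weierstrass preparation, after multiplying $f$ by a unit,
$$f=x^2+\alpha x+\beta,\qquad\alpha\in\mathfrak n,\quad\beta\in\mathfrak n^3.\tag{8}$$
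The form $f^*$ is a square if and only if $v(\alpha)\ge2$.

The ring $B=R/(f)$ equals $S\oplus Sx$. Its maximal ideal $\mathfrak m$ satisfies $\mathfrak m^j=\mathfrak n^j\oplus\mathfrak n^{j-1}x$. The image of $g$ in $B$ has order $b$, and its initial form vanishes modulo $x$. We may therefore take
$$g=Qx-P,\qquad P,Q\in S,\quad v(Q)=b-1,\quad v(P)\ge b+1.\tag{9}$$

Put $\xi=P/Q$, so that $v(\xi)\ge2$. Multiplication by $g$ on $B$ has determinant $Q^2f(\xi)$, where $f(\xi)=\xi^2+\alpha\xi+\beta$. Hence
$$\epsilon:=e-2b=v(f(\xi))-2.\tag{10}$$

Conversely, any data (8) and (9) with $f(\xi)\ne0$ define a ring of type $(2,b)$. The rest of this section applies to all such data.

### 4.2. The function $N$

For $t\ge0$ put $O_t=\{\theta\in L:v(\theta)\ge t\}$. We identify $O_t/O_{t+1}$ with the space of homogeneous rational functions of degree $t$ in $y,z$. Let $V_t$ be the image of $(S+S\xi)\cap O_t$ in this space. Then
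$$K[y,z]_t\subseteq V_t\subseteq (Q^*)^{-1}K[y,z]_{t+b-1}.$$
Define
$$N(t)=\dim V_t-(t+1),\qquad C_t=\{c\in S:c\xi\in S+O_t\}.$$
Thus $0\le N(t)\le b-1$. The $C_t$ are ideals, with $C_0=C_1=C_2=S$ and $\mathfrak nC_t\subseteq C_{t+1}\subseteq C_t$.

For an ideal $J\subseteq S$, let $v(J)$ be the least order of an element of $J$. Suppose $J'\subseteq J$ have finite colength and $J':\ell=J$ for a general linear form $\ell$. Multiplication by $\ell$ then embeds $S/J$ in $S/J'$, so
$$\operatorname{len}(J/J')=\operatorname{len}\big(S/(J',\ell)\big)=v(J').\tag{11}$$

**Proposition 7.** For every $t\ge0$,
$$v(C_{t+1})=N(t),\qquad H(b+t)=2b+\min\{t-N(t),\ \epsilon\}.$$

*Proof.* Send $c\in C_t$ to the class of $c\xi-d$, where $d\in S$ is chosen with $c\xi-d\in O_t$. This gives an isomorphism
$$C_t/C_{t+1}\cong V_t/K[y,z]_t.$$
Let $\ell$ be a linear form not dividing $Q^*$. Multiplying a nonpolynomial element of $V_s$ by $\ell$ gives a nonpolynomial element. So $\ell:C_s/C_{s+1}\to C_{s+1}/C_{s+2}$ is injective for all $s$, and hence $C_{t+1}:\ell=C_t$. Now (11) gives the first formula.

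Write an arbitrary $h\in B$ uniquely as $h=c(x+\alpha)+d$ with $c,d\in S$. Direct multiplication gives
$$hg=Q\big[(d-c\xi)(x-\xi)-cf(\xi)\big].$$
Since $v(\xi)\ge2$, an element $U(x-\xi)+U'$ of $B$, with $U,U'\in L$, has $\mathfrak m$-adic order $\min\{v(U)+1,\ v(U')\}$. By (10), therefore,
$$hg\in\mathfrak m^{b+t}\iff v(d-c\xi)\ge t\ \text{ and }\ v(c)\ge t-\epsilon-1.$$

So $\mathfrak m^{b+t}:g$ meets $S$ in $\mathfrak n^t$, and its image under $h\mapsto c$ is $C_t'=C_t\cap\mathfrak n^{t-\epsilon-1}$. These ideals also satisfy $C'_{t+1}:\ell=C'_t$. By (11),
$$\operatorname{len}(C'_t/C'_{t+1})=v(C'_{t+1})=\max\{N(t),\ t-\epsilon\}.$$
Finally,
$$\begin{aligned}
H(b+t)&=H_B(b+t)-\operatorname{len}\frac{\mathfrak m^{b+t}:g}{\mathfrak m^{b+t+1}:g}\\
&=2(b+t)+1-(t+1)-\max\{N(t),\ t-\epsilon\},
\end{aligned}$$
which is the second formula. ∎

The first formula shows that $N(0)=N(1)=0$ and $N(t)\le N(t+1)\le N(t)+1$. The last inequality is a form of Macaulay's theorem on plane complete intersections, applied to the ideal $(P,Q)$.

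For $i\ge1$ let $t_i$ be the least $t$ with $N(t)=i$, or $\infty$ if there is none. Then $1\le t_1-1\le t_2-2\le\cdots$. The function $t-N(t)$ increases by one at each step, except that it takes the value $t_i-i$ at both $t_i-1$ and $t_i$. Also $H(j)=H_B(j)=2j+1$ for $j<b$.

It follows that the flats correspond exactly to the indices with $t_i-i<\epsilon$, and that they lie at $n_i=b+t_i-1$. Therefore
$$\mu_i=\min\{t_i-i,\ \epsilon\}\quad(i\le p+1),\qquad v(C_{t_i})=i-1\quad(i\le p).\tag{12}$$
In particular, (1) holds.

## 5. Proof of Theorem 1

For $\theta=c\xi-d$ and $\theta'=c'\xi-d'$, with $c,c',d,d'\in S$, we have
$$\theta\theta'-cc'f(\xi)=-(cc'\alpha+cd'+c'd)\,\xi+(dd'-cc'\beta).\tag{13}$$
Suppose $i,j\le p$, $\theta\in O_{t_i}$ and $\theta'\in O_{t_j}$. Then $c\in C_{t_i}$ and $c'\in C_{t_j}$. By (10) and (12),
$$v(\theta\theta')\ge t_i+t_j=i+j+\mu_i+\mu_j,\qquad v(cc'f(\xi))\ge i+j+\epsilon.\tag{14}$$

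### Subadditivity

Let $i+j\le p+1$. If $\epsilon\le\mu_i+\mu_j$, then (2) is immediate. Otherwise (13) and (14) show that $\theta\theta'$ is congruent modulo $O_{t_i+t_j+1}$ to an element of $S+S\xi$. Hence
$$V_{t_i}V_{t_j}\subseteq V_{t_i+t_j}.$$

The nonzero elements of $V_t$ have exactly $\dim V_t$ distinct orders of vanishing along $y=0$. These orders add under multiplication. Finite nonempty sets of integers satisfy $|X+Y|\ge|X|+|Y|-1$, so
$$\dim V_{t_i+t_j}\ge\dim V_{t_i}+\dim V_{t_j}-1.$$
This says that $N(t_i+t_j)\ge i+j$. Thus $t_{i+j}\le t_i+t_j$, and (12) gives (2).

Iterating (2), we get
$$e-2b=\mu_{p+1}\le(p+1)\mu_1=(p+1)(n-b).$$
This is the bound in (i).

### Necessity in (iii)

Suppose $v(\alpha)=1$, and let $i+j\le p$. By (12) we can choose $\theta\in O_{t_i}$ and $\theta'\in O_{t_j}$ as above with $v(c)=i-1$ and $v(c')=j-1$.

Since $v(\xi)\ge2$ and $t_i\ge i+1$, we have $v(d)\ge i+1$. Likewise $v(d')\ge j+1$. Hence $c''=cc'\alpha+cd'+c'd$ has order exactly $i+j-1$.

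By (13) and (14), $c''\in C_s$ for $s=i+j+\min\{\mu_i+\mu_j,\ \epsilon\}$. Proposition 7 gives $N(s-1)\le i+j-1$, so $t_{i+j}\ge s$. Thus
$$\mu_{i+j}\ge\min\{\mu_i+\mu_j,\ \epsilon\}.$$
Since $\mu_{i+j}<\epsilon$, this and (2) give $\mu_{i+j}=\mu_i+\mu_j$. So $\mu_i=i\mu_1$ for $i\le p$. The range for $\epsilon$ follows from (1) and (2).

### Two operations on examples

The following changes to the data (8) and (9) preserve $f^*$ and $\xi$, and hence all the $t_i$.

* **Raising $b$.** Multiplying both $P$ and $Q$ by $y$ increases $b$ by one and preserves $\epsilon$.
* **Lowering $\epsilon$.** For $1\le\epsilon'<\epsilon$, replacing $\beta$ by $\beta+z^{\epsilon'+2}$ changes $\epsilon$ to $\epsilon'$, by (10).

So a profile that occurs for one $b$ occurs for all larger $b$. Its last entry can also be lowered to any integer greater than $\mu_p$.

### Existence in (iii) and sharpness in (i)

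Take the example of Section 3 with $a=2$, $b=p+1$ and any $k\ge1$. Its form $f^*=x(y-x)$ is not a square. Its first flat is at $b+k$ and its multiplicity is $2b+bk$. Thus $\mu_1=k$ and $\epsilon=bk$.

If it has $p'$ flats, then (2) gives $bk\le(p'+1)k$, while (1) gives $p'<b$. Hence $p'=p$. By the necessity just proved, its profile is $(k,2k,\dots,(p+1)k)$.

The two operations now produce all the profiles in (iii), for every $b>p$. Given $1\le p<b<n$, the choice $k=n-b$ and $\epsilon=(p+1)k$ gives equality in (i).

### Existence in (ii)

The case $p=1$ is contained in (iii). For $p=2$, by the two operations it suffices to realize the profile $(k,m,k+m)$ with $b=3$, whenever $1\le k\le m\le2k$. Take
$$f=x^2-yz^{2k-m}x+z^{3k-m+2},\qquad Q=y^2-z^{m-k+2},\qquad P=yz^{k+2}.$$
These satisfy (8) and (9). We compute
$$Q^2f(\xi)=y^2z^{2k+4}+z^{3k-m+2}Q(Q-y^2)=z^{k+m+6},$$
so $\epsilon=k+m$.

The initial form $\xi^*=yz^{k+2}/Q^*$ has degree $k+1$ and is not a polynomial. Hence $t_1=k+1$.

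Next, $y\xi-z^{k+2}=z^{m+4}/Q$. So $y\in C_{m+2}$, which gives $N(m+1)\le1$. On the other hand, $V_{m+2}$ contains
$$z^{m+4}/Q^*\qquad\text{and}\qquad z^{m-k+1}\xi^*=yz^{m+3}/Q^*.$$
These are linearly independent modulo polynomials, since $Q^*$ is monic of degree two in $y$. Hence $t_2=m+2$. Since $N\le2$, the profile is $(k,m,k+m)$.

### Proof of (iv)

Suppose the profile is $(1,2,2,3)$. Then $t_1=2$, so $v(\xi)=2$ and $\xi^*$ is not a polynomial. Also $v(\xi^2+\alpha\xi+\beta)=5$ by (10).

If $v(\alpha)\ge2$, then $v(\beta)\ge4$, and the terms of degree four give an integral equation for $\xi^*$ over $K[y,z]$. This contradicts the normality of $K[y,z]$. So $v(\alpha)=1$. But then (iii) forces $\mu_3=3$, whereas $\mu_3=2$. This completes the proof of Theorem 1. ∎
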